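# A short proof of the second-order continuum limit for twisted bilayer graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quinn, Kong, Luskin and Watson proved that a second-order correction of the Bistritzer–MacDonald model approximates the tight-binding evolution of wave packets in twisted bilayer graphene. We give a short, self-contained proof of both of their approximation theorems. A sampling inequality removes the high frequencies of the envelope. For the remaining frequencies, Poisson summation reduces the problem to Taylor's theorem. The argument also reaches the endpoint of their range of convergence rates, and needs only $H^6$ initial data in both theorems.

## 1 Introduction

### 1.1 Overview

Two graphene sheets laid one over the other at a small relative angle form twisted bilayer graphene (TBG). For a generic angle, the tight-binding Hamiltonian of this material has no period. Its low-energy states are therefore usually studied through a moiré-periodic Dirac operator, the Bistritzer–MacDonald (BM) model [2, 6]. Watson, Kong, MacDonald and Luskin [13] proved that this operator governs wave packets concentrated near a Dirac point. Quinn, Kong, Luskin and Watson [9] found the next corrections and proved that they give a higher order of accuracy.

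The difficult part of [9] is the estimate of the interlayer residual. A Bloch transform produces sums over both reciprocal lattices. The squared norm is then estimated for three groups of reciprocal lattice vectors, in eight regions of momentum space for each group. We show that a single sum, estimated term by term, is enough.

### 1.2 Main results

Let $H$ be the tight-binding Hamiltonian on the space $\mathcal H$ of Section 2.3. A small parameter $\varepsilon$ measures both the twist and the interlayer coupling, and $\eta\in(0,1]$ describes the decay of that coupling in momentum. The map $W$ defined in (3.1) turns an envelope on $\mathbb R^2$ into a wave packet on the lattice. We study
$$
i\partial_T\psi=H\psi,\qquad \psi(0)=Wf_0. \tag{1.1}
$$

Two approximations of $\psi$ are constructed in [9]. The first, $\phi$, comes from a multiscale expansion. The second, $\chi$, comes from the evolution under a second-order operator $H^{\rm eff}$. Write $t=\varepsilon T$ and let $0<\eta_-<\eta$. Theorems 3.1 and 3.2 of [9] state that
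$$
\begin{aligned}
\|\phi(T)-\psi(T)\|_{\mathcal H}&\le C\|f_0\|_{H^{6+\eta}}\big(\varepsilon^{1+\eta_-}t+\varepsilon^{1+\eta}t^2\big),\\
\|\chi(T)-\psi(T)\|_{\mathcal H}&\le C\|f_0\|_{H^{6+\eta}}\big(\varepsilon^{1+\eta_-}t+\varepsilon^{1+\eta}t^2\big)+C\|f_0\|_{H^{8+\eta}}\,\varepsilon^{2-(\eta-\eta_-)}t^3 .
\end{aligned}\tag{1.2}
$$
We prove that both errors are at most
$$
C\|f_0\|_{H^6}\,\varepsilon^{1+\eta}(t+t^2),\qquad t\ge0, \tag{1.3}
$$
which implies (1.2). The range of $\varepsilon$ is discussed in Remark 3.1.

By Duhamel's formula, the main task is to prove
$$
\|(H-E)Wu-\varepsilon WH^{\rm eff}u\|_{\mathcal H}\le C\varepsilon^{2+\eta}\|u\|_{H^4}, \tag{1.4}
$$
where $E$ is the Dirac energy. We split $u$ at frequency $\varepsilon^{-3/4}$ *before* expanding $H$.

1. Above this frequency, each term on the left of (1.4) is already $O(\varepsilon^3)$. The only property of $H$ needed is boundedness.
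2. Below it, Poisson summation writes the left side as one sum of Fourier multipliers, indexed by the translates $Q$ of the Dirac point. Each multiplier sees the interlayer hopping function only near its own $Q$. Taylor's theorem bounds it, and the bounds are summable.

### 1.3 Structure of paper

Section 2 describes the lattice model. Section 3 defines the continuum operators and states the two theorems, and Section 4 concludes. The proofs are in Appendix A. Beyond elementary Fourier analysis, they use only the Sobolev embedding on a disc, Poisson summation and the Kato–Rellich theorem.

### 1.4 Related literature

The model, its assumptions, the effective operators and the corrector equations are those of [9]. The scheme of a residual estimate followed by unitarity is used in [4, 9, 13]. Our Lemmas 2.1 and A.3 follow the corresponding arguments in [9]. Lemma A.1 is classical, and a version of it is [9, Lemma A.4]. We prove all three here.

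The closest work in method is that of Bal, Cazeaux, Massatt and Quinn [1]. They regard tight-binding Hamiltonians as pseudodifferential operators on the continuum and Taylor expand their symbols in a shrinking neighborhood of the degenerate point. They also impose semiclassical ellipticity on higher-order models. The shrinking neighborhood and the semiclassical ellipticity both reappear below. Their lattice estimates come from propagating continuum Sobolev norms by commutator bounds. Their general theorems are stated for smooth symbols and Schwartz data, and their TBG result [1, Proposition 3.5] concerns the first-order model. We propagate the error directly on the lattice, so we need neither a symbol calculus nor commutator bounds.

Kong, Luskin and Watson [5] use a real-space two-scale expansion to justify a leading-order model with strain and relaxation, under different hypotheses on the hopping functions.

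The computation in Lemma A.4 is a form of the two-center calculation of [2]. Exact continuum representations of lattice Hamiltonians appear in [11], and continuum models of arbitrary order for the density of states in [8]. Comparing lattice and continuum operators through their Fourier multipliers is a standard method; see [3, 7].

### 1.5 Notation

- $\hat u(k)=\int e^{-ik\cdot x}u(x)\,dx$, $D=-i\nabla$ and $\langle p\rangle=(1+|p|^2)^{1/2}$.
- $\|u\|_{H^s}=\|\langle D\rangle^su\|_{L^2}$. The adjoint of $A$ is $A^\dagger$.
- $\mathfrak R_\vartheta$ is counterclockwise rotation by $\vartheta$. We set $\rho=\mathfrak R_{2\pi/3}$ and $J=\mathfrak R_{\pi/2}$.
- $\omega=e^{2\pi i/3}$ and $\sigma_3=\operatorname{diag}(1,-1)$.
- Constants $C$ do not depend on $\varepsilon$, on time, or on the functions being estimated.

## 2 Tight-binding models

### 2.1 Monolayer tight-binding model

Fix $a>0$. Let $\mathcal R$ be the lattice generated by $\frac a2(\pm1,\sqrt3)$, and let $|\Gamma|$ be the area of its unit cell. The Dirac point and the generators of the reciprocal lattice $\mathcal R^*$ are
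$$
K=\tfrac{4\pi}{3a}(1,0),\qquad b_1=\tfrac{|K|}2(3,\sqrt3),\qquad b_2=\tfrac{|K|}2(-3,\sqrt3).
$$
The atoms of type $\sigma\in\{A,B\}$ occupy $\mathcal R+\tau^\sigma$. We write $\tau^{\sigma\sigma'}=\tau^\sigma-\tau^{\sigma'}$ and take $\tau^{AB}=(0,-a/\sqrt3)$. Each set $\mathcal R+\tau^{\sigma\sigma'}$ is invariant under $\rho$.

**Assumption 2.1.** The intralayer hopping function $h$, defined on the union of the sets $\mathcal R+\tau^{\sigma\sigma'}$, decays faster than every power. It satisfies $h(-z)=\overline{h(z)}$ and $h(\rho z)=h(z)$.

The monolayer Bloch matrix is
$$
\tilde h^{\sigma\sigma'}(k)=\sum_{z\in\mathcal R+\tau^{\sigma\sigma'}}h(z)e^{-ik\cdot z}.
$$
It is Hermitian, its diagonal entries are equal, and all its derivatives are bounded.

### 2.2 Expansion at the Dirac point

**Lemma 2.1.** *There are $E,\alpha_d\in\mathbb R$ and $\alpha,\alpha_o\in\mathbb C$ such that*
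$$
\tilde h(K+p)=E+L(p)+S(p)+O(|p|^3)
$$
*uniformly in $p\in\mathbb R^2$. Here, with $\mathsf p=p_1+ip_2$,*
$$
L(p)=\begin{pmatrix}0&\alpha\bar{\mathsf p}\\ \bar\alpha\mathsf p&0\end{pmatrix},\qquad
S(p)=\frac12\begin{pmatrix}\alpha_d|\mathsf p|^2&\alpha_o\mathsf p^2\\ \overline{\alpha_o}\,\bar{\mathsf p}^2&\alpha_d|\mathsf p|^2\end{pmatrix}.
$$

*Proof.* We have $\tilde h(\rho k)=\tilde h(k)$ and $\rho^{-1}K=K-b_1$. Hence
$$
\tilde h^{\sigma\sigma'}(K+\rho p)=\tilde h^{\sigma\sigma'}(K+p-b_1)=e^{ib_1\cdot\tau^{\sigma\sigma'}}\tilde h^{\sigma\sigma'}(K+p).
$$
The last factor is $1$ on the diagonal and $\omega^{-1}$ for $(\sigma,\sigma')=(A,B)$. The rotation multiplies $\mathsf p^m\bar{\mathsf p}^n$ by $\omega^{m-n}$. Up to degree two, the Taylor series can therefore contain only $1$ and $|\mathsf p|^2$ on the diagonal, and only $\bar{\mathsf p}$ and $\mathsf p^2$ in the $AB$ entry. The third derivatives are bounded, which gives the remainder. ∎

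### 2.3 Bilayer tight-binding model

Fix a layer shift $\mathfrak d\in\mathbb R^2$ and constants $\beta\ne0$ and $0<\varepsilon_0<1$. For $0<\varepsilon<\varepsilon_0$, the twist angle is $\theta=2\arcsin(\beta\varepsilon/2)$. Its values for larger $\varepsilon$ play no role. Set $U_1=\mathfrak R_{-\theta/2}$ and $U_2=\mathfrak R_{\theta/2}$, so that
$$
U_2=\cos(\theta/2)I+\tfrac{\varepsilon\beta}2J,\qquad U_2-U_1=\varepsilon\beta J,\qquad \cos(\theta/2)=1+O(\varepsilon^2). \tag{2.1}
$$
The Dirac point and atomic positions of layer $j$, and the state space, are
$$
K_j=U_jK,\qquad \Lambda_j^\sigma=U_j\big(\mathcal R+\tau^\sigma+(-1)^j\mathfrak d/2\big),\qquad \mathcal H=\bigoplus_{j,\sigma}\ell^2(\Lambda_j^\sigma).
$$
The Hamiltonian $H$ has blocks
$$
\begin{aligned}
(H_{jj}\varphi_j)^\sigma(x)&=\sum_{\sigma'}\sum_{y\in\Lambda_j^{\sigma'}}h\big(U_j^{-1}(x-y)\big)\varphi_j^{\sigma'}(y),&& x\in\Lambda_j^\sigma,\\
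(H_{12}\varphi_2)^\sigma(x)&=\sum_{\sigma'}\sum_{y\in\Lambda_2^{\sigma'}}h_{12}(x-y)\varphi_2^{\sigma'}(y),&& x\in\Lambda_1^\sigma,
\end{aligned}
$$
and $H_{21}=H_{12}^\dagger$. The function $h_{12}$ depends on $\varepsilon$. The next assumption is [9, Assumption 2.2], with its three decay conditions written as one.

**Assumption 2.2.** The function $\hat h_{12}\in C^2(\mathbb R^2)$ has the form
$$
\hat h_{12}(k)=\hat h_{\rm rad}(|k|)\,\hat h_{\rm ang}(k/|k|).
$$
Here $\hat h_{\rm rad}\in C^2([0,\infty);\mathbb R)$ depends on $\varepsilon$, while the complex-valued $C^2$ function $\hat h_{\rm ang}$ on the unit circle does not. There are $\eta,\nu\in(0,1]$ and $C_0\ge1$ such that the following hold for $0<\varepsilon<1$. The function $\hat h_{\rm rad}$ and its first two derivatives are bounded by $C_0$, and
$$
\hat h_{\rm rad}(|K|)=\varepsilon,\qquad |\hat h_{\rm rad}'(|K|)|\le C_0\varepsilon^{\frac{1+\eta}2},\qquad |\hat h_{\rm rad}(2|K|)|\le C_0\varepsilon^{\frac{3+\eta}2}. \tag{2.2}
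$$
Moreover, with $(\kappa_0,\kappa_1,\kappa_2)=(\sqrt7|K|,\,2|K|,\,|K|)$,
$$
\sum_{l=0}^m|\hat h_{\rm rad}^{(l)}(s)|\le C_0(C_0\varepsilon)^{(2+\eta-m)s/\kappa_m},\qquad s\ge(1-\nu)\kappa_m,\quad m=0,1,2. \tag{2.3}
$$

We call $\varepsilon_*\in(0,1]$ *admissible* if $\sup_{0<\varepsilon<\varepsilon_*}\|H\|<\infty$. By Lemma A.2, every $\varepsilon_*<1/C_0$ is admissible.

## 3 Effective continuum model

For $u\in H^2(\mathbb R^2;\mathbb C^4)$, with components $u_j^\sigma$, define
$$
(Wu)_j^\sigma(x)=\varepsilon e^{iK_j\cdot x}u_j^\sigma(\varepsilon x),\qquad x\in\Lambda_j^\sigma. \tag{3.1}
$$

### 3.1 Multiscale expansion and main result

Let $\mathcal Q=K+\mathcal R^*$. The identity
$$
|K+mb_1+nb_2|^2=|K|^2\big(1+3(m^2-mn+n^2+m-n)\big)
$$
shows that every $Q\in\mathcal Q$ has $|Q|=|K|$, $|Q|=2|K|$ or $|Q|\ge\sqrt7|K|$. The first two cases give the sets
$$
\mathcal Q_{\rm NN}=\{K,\rho K,\rho^2K\},\qquad \mathcal Q_{\rm NNN}=-2\mathcal Q_{\rm NN}.
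$$
For $Q\in\mathcal Q$, define a $2\times2$ matrix function and two numbers by
$$
M_Q^{\sigma\sigma'}(r)=\frac{e^{i(Q-K)\cdot(\tau^{\sigma\sigma'}-\mathfrak d)}e^{i\beta JQ\cdot r}}{|\Gamma|},\qquad
\lambda_Q=\hat h_{\rm ang}\Big(\frac Q{|Q|}\Big),\qquad \mu_Q=\frac1{|K|}\hat h_{\rm ang}'\Big(\frac Q{|Q|}\Big).
$$
The derivative is taken in the counterclockwise direction. Set
$$
\begin{aligned}
\mathfrak T&=\sum_{Q\in\mathcal Q_{\rm NN}}\lambda_QM_Q,&
\mathfrak T_{\rm NNN}&=\sum_{Q\in\mathcal Q_{\rm NNN}}\lambda_QM_Q,\\
\mathfrak T_\nabla&=\sum_{Q\in\mathcal Q_{\rm NN}}\lambda_QM_Q\frac{Q\cdot D}{|K|},&
\mathfrak T_\mu&=\sum_{Q\in\mathcal Q_{\rm NN}}\mu_QM_Q\Big(\frac{JQ\cdot D}{|K|}+\frac{\beta|K|}2\Big).
\end{aligned}
$$
With $L=L(D)$ and $S=S(D)$, the four $\varepsilon$-independent operators of [9] are
$$
H^{(1)}=\begin{pmatrix}L&\mathfrak T\\ \mathfrak T^\dagger&L\end{pmatrix},\qquad
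H^{(2)}=\begin{pmatrix}S-\frac{i\beta}2\sigma_3L&\mathfrak T_\mu\\ \mathfrak T_\mu^\dagger&S+\frac{i\beta}2\sigma_3L\end{pmatrix},
$$
$$
H^{({\rm NNN})}=\begin{pmatrix}0&\mathfrak T_{\rm NNN}\\ \mathfrak T_{\rm NNN}^\dagger&0\end{pmatrix},\qquad
H^{(\nabla,{\rm NN})}=\begin{pmatrix}0&\mathfrak T_\nabla\\ \mathfrak T_\nabla^\dagger&0\end{pmatrix}.
$$
In the notation of [9, Section 3.1], $\mathfrak T_\nabla=\mathfrak T_{\nabla,{\rm NN}}$ and $\mathfrak T_\mu=\mathfrak T_2+\mathfrak T_{2,2}$. The table identifies our sums with the expanded formulas given there, in which $s_l=-\beta\rho^{l-1}JK$.

| $Q$ | $Q-K$ | $\beta JQ$ | $e^{i(Q-K)\cdot\tau^{AB}}$ | $\lambda_Q$ | $\mu_Q$ |
|---|---|---|---|---|---|
| $K$ | $0$ | $-s_1$ | $1$ | $\lambda_0$ | $\mu_0$ |
| $\rho K$ | $b_2$ | $-s_2$ | $\bar\omega$ | $\lambda_2$ | $\mu_1$ |
| $\rho^2K$ | $-b_1$ | $-s_3$ | $\omega$ | $\lambda_4$ | $\mu_2$ |
| $-2K$ | $b_2-b_1$ | $2s_1$ | $1$ | $\lambda_3$ | |
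| $-2\rho K$ | $-b_1-b_2$ | $2s_2$ | $\bar\omega$ | $\lambda_5$ | |
| $-2\rho^2K$ | $b_1+b_2$ | $2s_3$ | $\omega$ | $\lambda_1$ | |

Finally, put
$$
\zeta=\varepsilon^{-1}\hat h_{\rm rad}(2|K|),\qquad \xi=\hat h_{\rm rad}'(|K|). \tag{3.2}
$$

**Theorem 3.1.** *Suppose that Assumptions 2.1 and 2.2 hold, that $\alpha\ne0$, and that $\varepsilon_*$ is admissible. Given $f_0\in H^6(\mathbb R^2;\mathbb C^4)$, let $\psi$ solve (1.1). Let $\mathfrak f^{(1)}(t)=e^{-itH^{(1)}}f_0$. For $\ell\in\{{\rm NNN},(\nabla,{\rm NN}),2\}$, let*
$$
(i\partial_t-H^{(1)})\mathfrak f^{(\ell)}=H^{(\ell)}\mathfrak f^{(1)},\qquad \mathfrak f^{(\ell)}(0)=0.
$$
*Set*
$$
f=\mathfrak f^{(1)}+\zeta\mathfrak f^{({\rm NNN})}+\xi\mathfrak f^{(\nabla,{\rm NN})}+\varepsilon\mathfrak f^{(2)},\qquad \phi(T)=e^{-iET}Wf(\varepsilon T).
$$
*Then, for all $0<\varepsilon<\varepsilon_*$ and $T\ge0$,*
$$
\|\phi(T)-\psi(T)\|_{\mathcal H}\le C\|f_0\|_{H^6}\,\varepsilon^{1+\eta}\big(\varepsilon T+(\varepsilon T)^2\big).
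$$

The proof is in Appendix A.1.

**Remark 3.1.** Admissibility is automatic for small $\varepsilon_*$. We mention it because (1.2) is stated in [9] for $0<\varepsilon<1$, while (2.3) gives no decay when $C_0\varepsilon\ge1$. It costs no generality: each estimate in (1.2) can hold on $(0,\varepsilon_*)$ only if $\varepsilon_*$ is admissible.

To see this, divide the estimate by $T$ and let $T\to0$. Together with (A.2) and Lemma A.1, this gives $\|HWf_0\|_{\mathcal H}\le C\|f_0\|_{H^9}$. For $\varepsilon\ge1/(2C_0)$, place a small smooth bump at each rescaled lattice site. This writes any $\varphi\in\mathcal H$ as $Wf_0$ with $\|f_0\|_{H^9}\le C\|\varphi\|_{\mathcal H}$. Thus $\|H\|\le C$ for these $\varepsilon$, and Lemma A.2 covers the smaller ones.

### 3.2 A single effective equation

The four operators can also be combined into one Hamiltonian,
$$
H^{\rm eff}=H^{(1)}+V,\qquad V=\zeta H^{({\rm NNN})}+\xi H^{(\nabla,{\rm NN})}+\varepsilon H^{(2)}. \tag{3.3}
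$$

**Theorem 3.2.** *Under the hypotheses of Theorem 3.1, suppose also that $|\alpha_d|\ne|\alpha_o|$. Then $H^{\rm eff}$ is self-adjoint on the domain $H^2$. Set $g(t)=e^{-itH^{\rm eff}}f_0$ and $\chi(T)=e^{-iET}Wg(\varepsilon T)$. For all $0<\varepsilon<\varepsilon_*$ and $T\ge0$,*
$$
\|\chi(T)-\psi(T)\|_{\mathcal H}\le C\|f_0\|_{H^6}\,\varepsilon^{1+\eta}\big(\varepsilon T+(\varepsilon T)^2\big).
$$

The proof is in Appendix A.2. Unlike the proof in [9], it uses no further corrector.

## 4 Conclusion

Both approximation theorems of [9] follow from the operator estimate (1.4). Removing the high frequencies first allows the interlayer sum to be estimated term by term. The cutoff also keeps the argument of $\hat h_{12}$ close enough to each $Q$ that no power of $\varepsilon$ is lost in (2.3). This is why the exponent $\eta$ itself is attained.

## References

1. G. Bal, P. Cazeaux, D. Massatt and S. Quinn, *Macroscopic approximation of tight-binding models near spectral degeneracies and validity for wave packet propagation*, arXiv:2602.08073 (2026).
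2. R. Bistritzer and A. H. MacDonald, *Moiré bands in twisted double-layer graphene*, Proc. Natl. Acad. Sci. USA 108 (2011), 12233–12237.
3. H. Cornean, H. Garde and A. Jensen, *Norm resolvent convergence of discretized Fourier multipliers*, J. Fourier Anal. Appl. 27 (2021), 71.
4. C. L. Fefferman and M. I. Weinstein, *Wave packets in honeycomb structures and two-dimensional Dirac equations*, Comm. Math. Phys. 326 (2014), 251–286.
5. T. Kong, M. Luskin and A. B. Watson, *Continuum limit for strained and relaxed twisted bilayer graphene*, arXiv:2612.15626 (2026).
6. J. M. B. Lopes dos Santos, N. M. R. Peres and A. H. Castro Neto, *Graphene bilayer with a twist: electronic structure*, Phys. Rev. Lett. 99 (2007), 256802.
7. S. Nakamura and Y. Tadano, *On a continuum limit of discrete Schrödinger operators on square lattice*, J. Spectr. Theory 11 (2021), 355–367.
8. X. Quan, A. B. Watson and D. Massatt, *Construction and accuracy of electronic continuum models of incommensurate bilayer 2D materials*, arXiv:2406.15712 (2024).
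9. S. Quinn, T. Kong, M. Luskin and A. B. Watson, *Higher-order continuum models for twisted bilayer graphene*, arXiv:2502.08120 (2025).
10. M. Reed and B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.
11. F. Rost et al., *A non-perturbative theory of effective Hamiltonians: example of moiré materials*, arXiv:1901.04535 (2019).
12. E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
13. A. B. Watson, T. Kong, A. H. MacDonald and M. Luskin, *Bistritzer–MacDonald dynamics in twisted bilayer graphene*, J. Math. Phys. 64 (2023), 031502.

## Appendix A. Proofs of main results

### A.1 Theorem 3.1

Set $\delta=\varepsilon^{(1+\eta)/2}$. By (2.2) and $\eta\le1$, we have $|\zeta|+|\xi|+\varepsilon\le C\delta$. For integers $n\ge0$, define
$$
\|u\|_{n,\varepsilon}=\|\langle\varepsilon D\rangle^nu\|_{L^2}\le\|u\|_{H^n}.
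$$
This norm is equivalent to $\sum_{|\gamma|\le n}\|(\varepsilon D)^\gamma u\|_{L^2}$, uniformly in $\varepsilon$. From the definitions,
$$
\varepsilon H^{\rm eff}=\operatorname{diag}\big(S(\varepsilon D),S(\varepsilon D)\big)+B_\varepsilon, \tag{A.1}
$$
where $B_\varepsilon$ is a symmetric operator of first order in $\varepsilon D$. Its coefficients, and each of their derivatives, are bounded uniformly in $\varepsilon$. The product rule gives
$$
\|\varepsilon H^{\rm eff}u\|_{n,\varepsilon}\le C\|u\|_{n+2,\varepsilon},\qquad \|Vu\|_{H^n}\le C\delta\|u\|_{H^{n+2}}. \tag{A.2}
$$

We begin with three lemmas, which bound $W$, $H$ and $f$ respectively.

**Lemma A.1.** *If $\Lambda$ is any rotated and translated copy of $\mathcal R$, then*
$$
\Big(\sum_{x\in\Lambda}|\varepsilon u(\varepsilon x)|^2\Big)^{1/2}\le C\|u\|_{2,\varepsilon},\qquad 0<\varepsilon\le1,
$$
*with $C$ depending only on $a$. In particular, $\|Wu\|_{\mathcal H}\le C\|u\|_{2,\varepsilon}$.*

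*Proof.* The function $F(x)=\varepsilon u(\varepsilon x)$ has $\|F\|_{H^2}=\|u\|_{2,\varepsilon}$. The open discs $B_x$ of radius $a/2$ centered at the points of $\Lambda$ are disjoint. Sum the Sobolev inequality $|F(x)|^2\le C\|F\|^2_{H^2(B_x)}$ over $x\in\Lambda$. ∎

**Lemma A.2.** *Every $\varepsilon_*\in(0,1/C_0)$ is admissible.*

*Proof.* The diagonal blocks are uniformly bounded because $h$ is summable. Let $\Sigma_\Lambda:H^2\to\ell^2(\Lambda)$ be restriction, which is bounded by Lemma A.1. Its dual $\Sigma_\Lambda^*\varphi=\sum_y\varphi(y)\delta_y$, where $\delta_y$ is the point mass at $y$, maps $\ell^2(\Lambda)$ boundedly into $H^{-2}$. The $(\sigma,\sigma')$ entry of $H_{12}$ is
$$
\Sigma_{\Lambda_1^\sigma}\,\hat h_{12}(D)\,\Sigma^*_{\Lambda_2^{\sigma'}}.
$$
By Assumption 2.2, $\hat h_{12}$ is bounded and decays exponentially, uniformly in $\varepsilon<\varepsilon_*$. Hence $\hat h_{12}(D):H^{-2}\to H^2$ has norm $\sup_k\langle k\rangle^4|\hat h_{12}(k)|\le C$. ∎

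**Lemma A.3.** *Let $v=f-\mathfrak f^{(1)}$. Then $f\in C([0,\infty);H^4)\cap C^1([0,\infty);H^2)$ and $(i\partial_t-H^{\rm eff})f=-Vv$. Moreover,*
$$
\|f(t)\|_{H^4}\le C(1+\delta t)\|f_0\|_{H^6},\qquad \|Vv(t)\|_{H^2}\le C\delta^2t\|f_0\|_{H^6}. \tag{A.3}
$$

*Proof.* The matrix $L(p)$ is Hermitian with $L(p)^2=|\alpha|^2|p|^2$, and $\mathfrak T$ and $\mathfrak T^\dagger$ are bounded on every $H^n$. Thus $H^{(1)}$ is self-adjoint on $H^1$, and $\|u\|_{H^{n+1}}$ is equivalent to $\|H^{(1)}u\|_{H^n}+\|u\|_{H^n}$. By induction, $H^n$ is the domain of $(H^{(1)})^n$, with equivalent norm $\sum_{l\le n}\|(H^{(1)})^lu\|_{L^2}$. The group $e^{-itH^{(1)}}$ preserves this norm. It is therefore strongly continuous and uniformly bounded on $H^n$.

Summing the corrector equations gives $(i\partial_t-H^{(1)})v=V\mathfrak f^{(1)}$ with $v(0)=0$. Hence $(i\partial_t-H^{\rm eff})f=-Vv$ and
$$
v(t)=-i\int_0^te^{-i(t-s)H^{(1)}}Ve^{-isH^{(1)}}f_0\,ds.
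$$
By (A.2), $v$ is continuous in $H^4$ and $\|v(t)\|_{H^4}\le C\delta t\|f_0\|_{H^6}$. This and a second use of (A.2) give (A.3). The equation for $f$ shows that $\partial_tf$ is continuous in $H^2$. ∎

*Proof of Theorem 3.1.* Put $Z=(H-E)W-\varepsilon WH^{\rm eff}$. We will prove (1.4), that is,
$$
\|Zu\|_{\mathcal H}\le C\varepsilon^{2+\eta}\|u\|_{H^4},\qquad u\in H^4. \tag{A.4}
$$

**I. The theorem follows from (A.4).** Let
$$
w(t)=Wf(t)-e^{-it(H-E)/\varepsilon}Wf_0,
$$
so that $\phi(T)-\psi(T)=e^{-iET}w(\varepsilon T)$. By Lemmas A.1 and A.3, $w$ is continuously differentiable, $w(0)=0$, and
$$
\big(i\partial_t-\varepsilon^{-1}(H-E)\big)w=-\varepsilon^{-1}Zf-WVv.
$$
Duhamel's formula, unitarity, (A.4) and (A.3) give
$$
\|w(t)\|_{\mathcal H}\le C\int_0^t\big(\delta^2\|f(s)\|_{H^4}+\|Vv(s)\|_{H^2}\big)\,ds\le C\delta^2(t+t^2)\|f_0\|_{H^6}.
$$
Since $\delta^2=\varepsilon^{1+\eta}$, this is the assertion.

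**II. High frequencies.** The bound on $\|H\|$, Lemma A.1 and (A.2) give
$$
\|Zu\|_{\mathcal H}\le C\|u\|_{2,\varepsilon}+C\|\varepsilon H^{\rm eff}u\|_{2,\varepsilon}\le C\|u\|_{4,\varepsilon}. \tag{A.5}
$$
This proves (A.4) when $\varepsilon$ is bounded away from zero. It also shows that $Z$ is continuous on $H^4$. We may therefore take $\varepsilon$ small and $u$ Schwartz.

If $|p|\ge\frac12\varepsilon^{-3/4}$, then $\langle\varepsilon p\rangle\le3\varepsilon^{3/4}|p|$. For $\hat u$ supported in this region, (A.5) yields
$$
\|Zu\|_{\mathcal H}\le C\varepsilon^3\|u\|_{H^4},
$$
which implies (A.4) because $\eta\le1$. After a smooth partition of unity in $p$, with values in $[0,1]$, it remains to treat Schwartz $u$ with $\hat u$ supported in $|p|\le\varepsilon^{-3/4}$.

**III. Low frequencies.** Define the polynomials
$$
P_Q(p)=\begin{cases}\hat h_{12}(Q)+\varepsilon\nabla\hat h_{12}(Q)\cdot\big(p+\frac\beta2JQ\big),&Q\in\mathcal Q_{\rm NN},\\ \hat h_{12}(Q),&Q\in\mathcal Q_{\rm NNN},\\ 0,&\text{otherwise.}\end{cases}
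$$
For $Q\in\mathcal Q_{\rm NNN}$ we have $\hat h_{12}(Q)=\varepsilon\zeta\lambda_Q$. For $Q\in\mathcal Q_{\rm NN}$, differentiation in polar coordinates gives
$$
\hat h_{12}(Q)=\varepsilon\lambda_Q,\qquad \nabla\hat h_{12}(Q)=\xi\lambda_Q\frac Q{|K|}+\varepsilon\mu_Q\frac{JQ}{|K|}. \tag{A.6}
$$
Since $Q\cdot JQ=0$, comparison with Section 3.1 shows that
$$
\varepsilon H^{\rm eff}_{11}=\varepsilon\big(1-\tfrac{i\varepsilon\beta}2\sigma_3\big)L+\varepsilon^2S,\qquad \varepsilon H^{\rm eff}_{12}=\sum_{Q\in\mathcal Q}M_QP_Q(D). \tag{A.7}
$$

It suffices to estimate the layer-1 part of $Zu$. Indeed, exchanging the layers in $H$ and $W$ replaces $(\theta,\beta,\mathfrak d,\hat h_{12})$ by $(-\theta,-\beta,-\mathfrak d,\overline{\hat h_{12}})$, which preserves the assumptions. This substitution also exchanges the diagonal blocks of $H^{\rm eff}$. It turns $M_QP_Q(D)$ into
$$
M_Q^\dagger\,\overline{P_Q}(D-\beta JQ)=\overline{P_Q}(D)M_Q^\dagger=\big(M_QP_Q(D)\big)^\dagger,
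$$
so it exchanges the off-diagonal blocks too.

Define the error symbols
$$
\begin{aligned}
\mathcal E(p)&=\tilde h(K+\varepsilon U_2p)-E-\varepsilon\big(1-\tfrac{i\varepsilon\beta}2\sigma_3\big)L(p)-\varepsilon^2S(p),\\
\mathcal E_Q(p)&=\hat h_{12}(U_2Q+\varepsilon p)-P_Q(p).
\end{aligned}
$$
Lemma A.4 below gives the exact formula
$$
(Zu)_1^\sigma(x)=\varepsilon e^{iK_1\cdot x}\Big[\mathcal E(D)u_1+\sum_{Q\in\mathcal Q}M_Q\,\mathcal E_Q(D)u_2\Big]^\sigma(\varepsilon x),\qquad x\in\Lambda_1^\sigma. \tag{A.8}
$$
Lemma A.5 gives
$$
|\mathcal E(p)|\le C\varepsilon^3\langle p\rangle^3,\qquad \sum_{Q\in\mathcal Q}\ \sup_{|p|\le\varepsilon^{-3/4}}\frac{|\mathcal E_Q(p)|}{\langle p\rangle^2}\le C\varepsilon^{2+\eta}. \tag{A.9}
$$
Take the $\ell^2$ norm of (A.8) term by term. Each entry of $M_Q$ has modulus $|\Gamma|^{-1}$, so it can be removed before Lemma A.1 is applied. Also, $\langle\varepsilon p\rangle^2\le2$ on the support of $\hat u$. Therefore
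$$
\|(Zu)_1\|_{\ell^2}\le C\|\mathcal E(D)u_1\|_{L^2}+C\sum_{Q\in\mathcal Q}\|\mathcal E_Q(D)u_2\|_{L^2}\le C\varepsilon^{2+\eta}\|u\|_{H^3}.
$$
This proves (A.4) and the theorem. ∎

**Lemma A.4 (Derivation of (A.8)).** *Formula (A.8) holds for Schwartz $u$ and $\varepsilon<\min\{\varepsilon_0,1/C_0\}$.*

*Proof.* Fix $x\in\Lambda_1^\sigma$. In the intralayer sum, write $y=x-U_1z$ with $z\in\mathcal R+\tau^{\sigma\sigma'}$. Since $U_1^{-1}=U_2$,
$$
(Wu)_1^{\sigma'}(x-U_1z)=\varepsilon e^{iK_1\cdot x}\big[e^{-iz\cdot(K+\varepsilon U_2D)}u_1^{\sigma'}\big](\varepsilon x).
$$
Multiplying by $h(z)$ and summing gives
$$
\big(H_{11}(Wu)_1\big)^\sigma(x)=\varepsilon e^{iK_1\cdot x}\big[\tilde h(K+\varepsilon U_2D)u_1\big]^\sigma(\varepsilon x). \tag{A.10}
$$

For the interlayer sum we use Poisson's formula [12, Chapter VII, Corollary 2.6]. If $\Phi$ is continuous and both $\Phi$ and $\hat\Phi$ are $O(\langle\cdot\rangle^{-3})$, it states that
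$$
\sum_{y\in\Lambda_2^{\sigma'}}\Phi(y)=\frac1{|\Gamma|}\sum_{G\in\mathcal R^*}e^{-iG\cdot(\tau^{\sigma'}+\mathfrak d/2)}\,\hat\Phi(-U_2G).
$$
Take $\Phi(y)=\varepsilon h_{12}(x-y)e^{iK_2\cdot y}u_2^{\sigma'}(\varepsilon y)$. This function is continuous and rapidly decreasing, since $h_{12}$ is bounded and continuous. Its Fourier transform is a convolution of two rapidly decreasing functions, so the formula applies. With $Q=K+G$, the convolution theorem gives
$$
\hat\Phi(-U_2G)=\varepsilon e^{iU_2Q\cdot x}\big[\hat h_{12}(U_2Q+\varepsilon D)u_2^{\sigma'}\big](\varepsilon x).
$$
By (2.1), $U_2Q=K_1+U_1G+\varepsilon\beta JQ$. Since $x\in\Lambda_1^\sigma$, we also have $e^{iU_1G\cdot x}=e^{iG\cdot(\tau^\sigma-\mathfrak d/2)}$. Collecting the phases and summing over $\sigma'$ gives
$$
\big(H_{12}(Wu)_2\big)^\sigma(x)=\varepsilon e^{iK_1\cdot x}\sum_{Q\in\mathcal Q}\big[M_Q\,\hat h_{12}(U_2Q+\varepsilon D)u_2\big]^\sigma(\varepsilon x). \tag{A.11}
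$$
Now add (A.10) and (A.11), subtract the layer-1 part of $W(E+\varepsilon H^{\rm eff})u$, and use (A.7). ∎

**Lemma A.5 (Proof of (A.9)).** *The bounds (A.9) hold for all sufficiently small $\varepsilon$.*

*Proof.* We have $L(U_2p)=e^{-i\theta\sigma_3/2}L(p)$ and $S(U_2p)=S(p)+O(\varepsilon|p|^2)$. Moreover, $e^{-i\theta\sigma_3/2}=1-\frac{i\varepsilon\beta}2\sigma_3+O(\varepsilon^2)$. The bound on $\mathcal E$ therefore follows from Lemma 2.1.

Now let $Q\in\mathcal Q$ and $|p|\le\varepsilon^{-3/4}$, and set $k=U_2Q+\varepsilon p$. By (2.1),
$$
k-Q=\varepsilon\big(p+\tfrac\beta2JQ\big)+O(\varepsilon^2|Q|),\qquad |k-Q|\le C\varepsilon\langle p\rangle|Q|\le C_1\varepsilon^{1/4}|Q|. \tag{A.12}
$$
Take $\varepsilon$ so small that
$$
C_1\varepsilon^{1/4}\le\min\{\nu,\tfrac12\},\qquad 4C_0\varepsilon\le1,\qquad (C_0\varepsilon)^{-C_1\varepsilon^{1/4}}\le2.
$$
The last condition can be met because $\varepsilon^{1/4}\log\varepsilon\to0$. Every $k'$ on the segment from $Q$ to $k$ then satisfies
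$$
|k'|\ge(1-\nu)|Q|,\qquad |k'|\ge|K|/2,\qquad (C_0\varepsilon)^{|k'|/|Q|}\le2C_0\varepsilon. \tag{A.13}
$$

Let $m=2$ for $Q\in\mathcal Q_{\rm NN}$, $m=1$ for $Q\in\mathcal Q_{\rm NNN}$, and $m=0$ otherwise. Then $|Q|\ge\kappa_m$, with equality when $m\ge1$. On $|k'|\ge|K|/2$, the derivatives of $\hat h_{12}$ of order $m$ are bounded by $C\sum_{l\le m}|\hat h_{\rm rad}^{(l)}(|k'|)|$. Thus (2.3) and (A.13) give, along the whole segment,
$$
|\nabla^m\hat h_{12}(k')|\le C(2C_0\varepsilon)^{(2+\eta-m)|Q|/\kappa_m}. \tag{A.14}
$$

For the six points with $m\ge1$, the value $P_Q(p)$ is the Taylor polynomial of $\hat h_{12}$ at $Q$ of degree $m-1$, evaluated at $k$, up to one term. That term occurs only for $m=2$ and comes from the $O(\varepsilon^2|Q|)$ in (A.12). By (A.6), it is at most $C\varepsilon^2\delta\le C\varepsilon^{2+\eta}$. Taylor's theorem, (A.12) and (A.14) give
$$
|\mathcal E_Q(p)|\le C(\varepsilon\langle p\rangle)^m\varepsilon^{2+\eta-m}+C\varepsilon^{2+\eta}\le C\varepsilon^{2+\eta}\langle p\rangle^2.
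$$

For every other $Q$ we have $\mathcal E_Q(p)=\hat h_{12}(k)$. Since $2C_0\varepsilon\le\frac12$ and $|Q|\ge\kappa_0$, (A.14) gives
$$
|\mathcal E_Q(p)|\le C\varepsilon^{2+\eta}\,2^{-(2+\eta)(|Q|/\kappa_0-1)}.
$$
The last factor is summable over $\mathcal Q$, which proves (A.9). ∎

### A.2 Theorem 3.2

*Proof of Theorem 3.2.* The eigenvalues of $S(p)$ are $\frac12(\alpha_d\pm|\alpha_o|)|p|^2$. The first term of (A.1) is therefore self-adjoint on $H^2$, and its value on $u$ has norm at least $c\|\varepsilon^2\Delta u\|_{L^2}$, where $c=\frac12\big||\alpha_d|-|\alpha_o|\big|>0$. The second term satisfies
$$
\|B_\varepsilon u\|_{L^2}\le C\|u\|_{1,\varepsilon}\le\tfrac c2\|\varepsilon^2\Delta u\|_{L^2}+C\|u\|_{L^2}.
$$
The Kato–Rellich theorem [10, Theorem X.12] says that a symmetric perturbation with relative bound less than one preserves self-adjointness and the domain. Hence $H^{\rm eff}$ is self-adjoint on $H^2$.

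The same two inequalities, together with (A.2), give
$$
C^{-1}\|u\|_{2,\varepsilon}\le\|u\|_{L^2}+\|\varepsilon H^{\rm eff}u\|_{L^2}\le C\|u\|_{2,\varepsilon}.
$$
The middle expression is conserved by $e^{-itH^{\rm eff}}$. This group is thus bounded in the norm $\|\cdot\|_{2,\varepsilon}$, uniformly in $t$ and $\varepsilon$.

By Lemma A.3, $(i\partial_t-H^{\rm eff})(g-f)=Vv$, and $g(0)=f(0)$. Lemma A.1, Duhamel's formula and (A.3) now give
$$
\|W(g-f)(t)\|_{\mathcal H}\le C\|(g-f)(t)\|_{2,\varepsilon}\le C\int_0^t\|Vv(s)\|_{H^2}\,ds\le C\varepsilon^{1+\eta}t^2\|f_0\|_{H^6}.
$$
At $t=\varepsilon T$, the left side equals $\|\chi(T)-\phi(T)\|_{\mathcal H}$. Theorem 3.1 and the triangle inequality complete the proof. ∎
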